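\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rank}_+}
\newcommand{\spn}{\operatorname{span}}

\title{Tensors of Bounded Nonnegative Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tensor has nonnegative rank at most $r$ if and only if the same is true of every tensor of order at most $\lfloor (r+2)^2/4\rfloor$ obtained from it by slicing and marginalizing. This bound is optimal for every $r$. For $r=2$ we deduce a stronger form of the supermodularity criterion of Allman, Rhodes, Sturmfels and Zwiernik, and for all $r$ a semialgebraic description whose degree does not depend on the format.
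\end{abstract}

\keywords{nonnegative tensor rank, latent class model, marginal problem}
\subjclass[2020]{15A69, 62H17, 14P10}

\maketitle

\section{Introduction}

How many random variables must be examined at one time in order to recognize a latent class model with $r$ classes? This article gives the exact answer. We work with nonnegative tensors, and we make no assumption of genericity, positivity or identifiability.

Let $P$ be a real tensor of format $d_1\times\cdots\times d_n$, with all $d_k\geq 2$. We call $n$ its {\em order} and the elements of $[n]=\{1,\ldots,n\}$ its {\em modes}. The {\em nonnegative rank} $\rk P$ is the least $r$ for which
\[
P\;=\;\sum_{s=1}^r a_{1s}\otimes a_{2s}\otimes\cdots\otimes a_{ns}
\qquad\hbox{with } a_{ks}\in\R^{d_k}_{\geq 0}.
\]
It is infinite if $P$ has a negative entry. In each format, the tensors with $\rk P\leq r$ form a closed semialgebraic set $\cM_r$. This is the cone over the latent class model.

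Allman, Rhodes, Sturmfels and Zwiernik \cite[Theorem 1.1]{ARSZ} proved that a nonnegative tensor of order $n\ge3$ lies in $\cM_2$ exactly when it is supermodular and has flattening rank at most~$2$. Their proof reduces all formats to one small base case. Our main result is a reduction to small order for every rank. Put
\[
h(r)\;=\;\left\lfloor \frac{(r+2)^2}{4}\right\rfloor ,
\]
so that $h(r)=2,4,6,9,12,16$ for $r=1,\ldots,6$.

\begin{thm}\label{thm:main}
A tensor has nonnegative rank at most $r$ if and only if all its minors of order at most $h(r)$ have nonnegative rank at most $r$. The number $h(r)$ is optimal for every $r\geq 1$. For $r\geq 3$ it is optimal even among strictly positive $2\times\cdots\times 2$ tensors of flattening rank at most~$r$.
\end{thm}

Here a {\em minor} of $P$ is obtained by keeping some modes and, in each of the other modes, either fixing the index or summing over it. Up to scaling, the minors of a distribution are the marginals of its conditional distributions. If we sum over all modes outside $I\subseteq[n]$, we get the {\em marginal} $P_I$. Each bipartition of the modes turns $P$ into a matrix, and the {\em flattening rank} is the largest rank among these matrices.

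Recall that $P$ is {\em supermodular} if the sets $[d_k]$ can be totally ordered so that $p_{\bf i}\,p_{\bf j}\leq p_{{\bf i}\wedge{\bf j}}\,p_{{\bf i}\vee{\bf j}}$ for all indices ${\bf i},{\bf j}$, with minimum and maximum taken coordinatewise. For $r=2$, Theorem \ref{thm:main} lets us weaken both hypotheses of \cite[Theorem 1.1]{ARSZ}.

\begin{cor}\label{cor:two}
A nonnegative tensor of order $n\geq3$ has nonnegative rank at most $2$ if and only if its minors of order $3$ are supermodular and its minors of order at most $4$ have flattening rank at most $2$.
\end{cor}

The orderings used for different minors need not be compatible.

Behind Theorem \ref{thm:main} is a statement about marginals alone, in which a joint distribution is not assumed to exist. Suppose we are given a tensor $P_I$ on the modes $I$ for each $I\subseteq[n]$ up to a certain size. These tensors are {\em consistent} if $P_J$ is the marginal of $P_I$ whenever $J\subseteq I$.

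\begin{thm}\label{thm:marg}
Let $(P_I)_{|I|\leq h(r)}$ be consistent tensors of nonnegative rank at most $r$. Then exactly one tensor of order $n$ and nonnegative rank at most $r$ has these marginals. For $r\geq2$, existence can fail if $h(r)$ is replaced by $h(r)-1$.
\end{thm}

By \cite{ARSZ}, quadrics and cubics suffice to describe $\cM_2$ in every format. The problem of finding constraints for higher rank is raised in \cite[\S5]{ARSZ}. Let $D(r)$ be the least number such that, in every format, $\cM_r$ is a finite Boolean combination of polynomial inequalities of degree at most $D(r)$.

\begin{thm}\label{thm:degree}
The number $D(r)$ is finite for all $r\geq2$, and
\[
2^{\lfloor r/4\rfloor}\;\leq\; D(r)\;\leq\; 2^{O(r^4\log r)}.
\]
\end{thm}

We do not list the inequalities for $r\geq3$. The lower bound shows that no list of degree polynomial in $r$ exists.

Beyond rank two, explicit descriptions are known in special formats. These include matrices of nonnegative rank three \cite{KRS}, $2\times2\times2$ tensors of nonnegative rank three \cite{SM}, and $r\times r\times r$ tensors with nonsingular parameters \cite{ART}. The closest precedent for our theorems concerns border rank. Draisma and Kuttler \cite{DK} showed that border rank at most $r$ is detected by contractions of bounded order, and by equations of bounded degree. Their Noetherianity argument gives no explicit bounds and does not apply to inequalities. Wang and Yuan \cite{WY} recently used the splitting theorem of Lovitz and Petrov \cite{LP} to compare two nonnegative decompositions of one tensor, and thereby to decide whether a given decomposition is minimal or unique. We use the same kind of comparison, but in our setting no decomposition of $P$ is given, and one must be assembled from decompositions of its marginals. We also note that the sizes $d_k$, unlike the order, cannot be bounded by passing to subtensors. Moitra \cite{Moi} showed that this fails already for matrices and $r=3$.

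Section 2 contains two lemmas from linear algebra and the tensors that attain $h(r)$. Theorems \ref{thm:main} and \ref{thm:marg} are proved in Section 3. Section 4 returns to rank two, and Section 5 treats the degree bounds.

\section{The Extremal Case}

An {\em atom} is a tuple $x=(x_k)$ of probability vectors $x_k\in\R^{d_k}$, indexed by some set of modes, together with a weight $\lambda_x>0$. A {\em family} is a finite list of atoms, with repetitions allowed. If all atoms of a family $X$ are defined on the modes in $I$, we write
\[
x_I=\bigotimes_{k\in I}x_k\qquad\hbox{and}\qquad X[I]=\sum_{x\in X}\lambda_x\,x_I ,
\]
where $x_\emptyset=1$. The tensors of nonnegative rank at most $r$ on the modes $I$ are the tensors $X[I]$ with $|X|\leq r$. For $J\subseteq I$, the marginal of $X[I]$ on $J$ is $X[J]$.

A mode $k$ is {\em active} on a family if $x_k$ is not the same for all its atoms. Otherwise it is {\em constant}. A nonempty family $C$ {\em splits over $I$} if it has a partition into two nonempty parts such that the spans of the tensors $x_I$ in the two parts meet only in $0$. Equivalently, every linear relation among the $x_I$ remains a relation when restricted to either part. If $C$ does not split, it is {\em connected over $I$}. By splitting repeatedly, we can partition any family into connected subfamilies whose spans form a direct sum. We call these its {\em components over $I$}.

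Part (b) of the next lemma is a special case of the splitting theorem in \cite{LP}. We include a short proof; a related argument appears in \cite{GS}.

\begin{lem}\label{lem:conn}
Let $C$ be connected over $I$, and let $B\subseteq I$ be a set of modes that are active on $C$.
\begin{itemize}
\item[(a)] The family $C$ is connected over every subset of $I$.
\item[(b)] The tensors $x_B$, for $x\in C$, span a space of dimension at least $|B|+1$. The same holds for the tensors $x_I$.
\item[(c)] If $B\neq\emptyset$, then $x_B$ takes at least $|B|+2$ distinct values on $C$. If it takes exactly $|B|+2$ values, then these satisfy a unique linear relation up to scaling, and all its coefficients are nonzero.
\end{itemize}
\end{lem}

\begin{proof}
If two subspaces meet only in $0$, so do their tensor products with a third space. Hence a splitting over $J\subseteq I$ is a splitting over $I$. This gives~(a).

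Let $L_J\subseteq\R^C$ be the span of the entries of $x_J$, regarded as functions of $x\in C$. Its dimension equals that of $\spn\{x_J:x\in C\}$. The spaces $L_J$ increase with $J$, because each $x_k$ has coordinate sum $1$. For disjoint $J$ and $J'$, the space $L_{J\cup J'}$ is spanned by the products of elements of $L_J$ and $L_{J'}$.

Suppose that $L_{J\cup\{k\}}=L_J$ for some $J\subseteq B$ and $k\in B\setminus J$. Then $L_J$ is closed under multiplication by a nonconstant function $f\in L_{\{k\}}$. It is then closed under multiplication by every polynomial in $f$, and in particular by the indicator function of a level set $C'$ of $f$. So every relation among the $x_J$ restricts to a relation on $C'$, contrary to (a). Thus each mode of $B$ raises the dimension, starting from $\dim L_\emptyset=1$. This proves (b).

In (c) there are at least two values. Each lies in the span of the others, since otherwise $C$ would split over $B$. So each value occurs in some relation, and both assertions follow from (b).
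\end{proof}

The second lemma says that many atoms are needed to hide a difference from all marginals. For $I=\emptyset$, statements of this kind are familiar in learning theory; see \cite{CM}.

\begin{lem}\label{lem:hide}
Let $Y,Z$ be families and let $I,G$ be disjoint sets of modes. Put $S=I\cup G$. Suppose that $Y[S]\neq Z[S]$, but $Y[S\setminus\{g\}]=Z[S\setminus\{g\}]$ for every $g\in G$. Then
\[
|Y|+|Z|\;\geq\;|G|+\dim\spn\{x_I:x\in Y\sqcup Z\}.
\]
\end{lem}

\begin{proof}
Define $L_J$ as above for $C=Y\sqcup Z$. The weights, taken with a minus sign on $Z$, define a linear form on $\R^C$. It vanishes on each $L_{S\setminus\{g\}}$ but not on $L_S$. If $L_{J\cup\{g\}}=L_J$ for some $g\in G$ and $J\subseteq S\setminus\{g\}$, then multiplying by the remaining modes gives $L_S=L_{S\setminus\{g\}}$, which is false. Adding the modes of $G$ to $I$ one at a time, we find $|C|\geq\dim L_S\geq\dim L_I+|G|$.
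\end{proof}

We now construct the extremal tensors. Fix $t\geq1$ and $m\geq2$, and divide $n=tm$ binary modes into $t$ blocks of size $m$. Let $a=(1,1)$ and $b=(1,0)$. Let $U_s$ be the product tensor with factor $a$ in the modes of block $s$ and factor $b$ elsewhere. Define
\[
P_{t,m}\;=\;U_1+\cdots+U_t\,-\,b^{\otimes n}.
\]
Its entry at $(1,\ldots,1)$ is $t-1$. Any other entry is $1$ if all the indices equal to $2$ lie in one block, and is $0$ otherwise.

\begin{prop}\label{prop:extremal}
We have $\rk P_{t,m}\geq t+m-1$. Contracting any one mode of $P_{t,m}$ with a nonnegative linear form gives a tensor of nonnegative rank at most $t+m-2$.
\end{prop}

\begin{proof}
Take a nonnegative decomposition of $P_{t,m}$. The support of each term is a product set inside the support of $P_{t,m}$. Hence a term is either a multiple of $b^{\otimes n}$, or it belongs to a unique block, in the sense that all its factors outside that block are multiples of $b$. The terms of block $s$ add up to $U_s-\delta_s b^{\otimes n}$ for some $\delta_s\in\R$, and $\sum_s\delta_s\geq1$. In particular every block has a term.

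Choose $s$ with $\delta_s>0$, and let block $s$ have $q$ terms. On the modes of this block we get a relation
\[
a^{\otimes m}\;=\;\delta_s\, b^{\otimes m}+z_1+\cdots+z_q
\]
among $q+2$ nonzero nonnegative product tensors. The corresponding atoms are connected. Indeed, in a splitting, the part not containing $a^{\otimes m}$ would sum to zero. All $m$ modes are active, so $q\geq m$ by Lemma~\ref{lem:conn}(c). The decomposition therefore has at least $m+(t-1)$ terms.

Now contract a mode, say in block $1$, with a nonnegative linear form $\varphi$. The tensors $U_2,\ldots,U_t$ contribute $t-1$ terms. What remains is
\[
\bigl(\varphi(a)\,a^{\otimes(m-1)}-\varphi(b)\,b^{\otimes(m-1)}\bigr)\otimes b^{\otimes(n-m)} .
\]
Since $\varphi(a)\geq\varphi(b)\geq0$, the first factor has the form $a_1\otimes\cdots\otimes a_{m-1}-b_1\otimes\cdots\otimes b_{m-1}$ with $a_j\geq b_j\geq0$ entrywise. It equals the telescoping sum
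\[
\sum_{j=1}^{m-1} a_1\otimes\cdots\otimes a_{j-1}\otimes(a_j-b_j)\otimes b_{j+1}\otimes\cdots\otimes b_{m-1},
\]
which has $m-1$ nonnegative terms.
\end{proof}

\begin{exmp}
The tensors $P_{1,3}$ and $P_{2,2}$ lie outside $\cM_2$, while all their proper minors lie in $\cM_2$. The first has flattening rank $2$ and is not supermodular. The second has flattening rank $3$. They account for the orders $3$ and $4$ in Corollary \ref{cor:two}. For $r=3$, the tensor
\[
P_{2,3}\;=\;a^{\otimes3}\otimes b^{\otimes3}+b^{\otimes3}\otimes a^{\otimes3}-b^{\otimes6}
\]
has real rank at most $3$, so it satisfies every equation that holds on $\cM_3$. It is not in $\cM_3$, and no minor of order $5$ reveals this. \qed
\end{exmp}

\section{The General Case}

We write $\hat k=[n]\setminus\{k\}$ and $\widehat{kl}=[n]\setminus\{k,l\}$. The inequalities $(r-2)^2\geq0$ and $(r-4)^2\geq0$ give
\begin{equation}\label{eq:h}
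h(r)\geq2r\qquad\hbox{and}\qquad h(r)\geq3r-3.
\end{equation}
Theorems \ref{thm:main} and \ref{thm:marg} both rest on the following gluing lemma. We derive them first and prove the lemma afterwards.

\begin{lem}\label{lem:glue}
Let $n>h(r)$. For each $k\in[n]$ let $P^k$ be a tensor on the modes $\hat k$ with $\rk P^k\leq r$. Suppose that $P^k$ and $P^l$ have the same marginal on $\widehat{kl}$ for all $k\neq l$. Then there is a family $X$ of at most $r$ atoms on $[n]$ with $X[\hat k]=P^k$ for all $k$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:marg}]
Suppose that two different tensors $Q,Q'\in\cM_r$ have the given marginals. Choose a minimal set $S$ with $Q_S\neq Q'_S$. Then $|S|>h(r)\geq2r$. But Lemma \ref{lem:hide}, with $I=\emptyset$ and $G=S$, gives $2r\geq|S|+1$. This proves uniqueness.

For existence we use induction on $n$, the case $n\leq h(r)$ being trivial. If $n>h(r)$, then for each $k$ there is a tensor $P^k$ on $\hat k$ with $\rk P^k\leq r$ and with the prescribed marginals. By uniqueness, $P^k$ and $P^l$ have the same marginal on $\widehat{kl}$. Lemma \ref{lem:glue} now supplies the required tensor.

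For the last assertion, set
\begin{equation}\label{eq:tm}
t=\lfloor(r+2)/2\rfloor,\qquad m=\lceil(r+2)/2\rceil,\qquad n=tm=h(r).
\end{equation}
By Proposition \ref{prop:extremal}, the tensor $P_{t,m}$ is not in $\cM_r$, but all its proper minors are. Let $Q$ be a nonnegative tensor with the same proper marginals. Then $Q-P_{t,m}$ is a multiple of $(1,-1)^{\otimes n}$. If $r\geq2$ then $t\geq2$, and the marginal on two modes from different blocks vanishes at $(2,2)$. So both tensors vanish at $(2,\ldots,2)$. Hence $Q=P_{t,m}\notin\cM_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to a minor does not increase nonnegative rank. Conversely, suppose that all minors of $P$ of order at most $h(r)$ lie in $\cM_r$. By Theorem \ref{thm:marg} there is $Q\in\cM_r$ with $Q_I=P_I$ whenever $|I|\leq h(r)$. We claim that $P=Q$.

If not, choose a minimal $S$ with $P_S\neq Q_S$. Then $|S|>2r$. Pick $G\subset S$ of size $2r$, and fix the indices in $S\setminus G$ so that the resulting slices of $P_S$ and $Q_S$ differ. These two slices are minors of order $2r\leq h(r)$, so both lie in $\cM_r$. By the minimality of $S$, they have the same proper marginals. Lemma \ref{lem:hide} gives $2r\geq2r+1$, a contradiction.

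The tensor $P_{t,m}$ with the parameters (\ref{eq:tm}) shows that $h(r)$ cannot be lowered. If $r\geq3$ then $m\geq3$, so its real rank is at most $t+1\leq r$, and so is its flattening rank. Finally, apply a strictly positive $2\times2$ matrix close to the identity in every mode. The new tensor is strictly positive and has the same flattening rank. It stays outside the closed set $\cM_r$. Its proper minors lie in $\cM_r$, because Proposition \ref{prop:extremal} allows arbitrary nonnegative linear forms.
\end{proof}

To prove the gluing lemma, we take a family that matches as many of the $P^k$ as possible. Each unmatched mode forces some of its atoms to be linked to each other. Since $r$ atoms admit only $r-1$ independent links, it will suffice to bound the number of modes that one link accounts for.

\begin{proof}[Proof of Lemma \ref{lem:glue}]
All $P^k$ have the same sum of entries, which we may assume is positive. Since $h$ is increasing, we may also assume that $r=\max_k\rk P^k=\rk P^n$. For each $k$ fix a family $Z^k$ of at most $r$ atoms on $\hat k$ with $Z^k[\hat k]=P^k$.

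Among all families $X$ of at most $r$ atoms on $[n]$ with $X[\hat n]=P^n$, choose one for which
\[
G\;=\;\{g\in[n]\,:\,X[\hat g]=P^g\}
\]
has the largest size. Such families exist, since we can extend the atoms of $Z^n$ arbitrarily. We have $n\in G$. As $\rk P^n=r$, the family $X$ has exactly $r$ atoms, and
\begin{equation}\label{eq:min}
\hbox{if $Y\subseteq X$ and $Y[\hat n]$ has rank one, then $|Y|=1$.}
\end{equation}
We assume that $G\neq[n]$ and derive a contradiction.

\smallskip
\noindent{\em Step 1: Comparing $X$ with $Z^k$.}
For each $k\notin G$ put $R_k=\hat k\setminus G$, and fix a partition of $X\sqcup Z^k$ into components over $R_k$. We call them the {\em $k$-components}. For a $k$-component $C$ write $Y_C=C\cap X$ and $Z_C=C\cap Z^k$.

For $g\in G$, the tensors $X[\widehat{kg}]$ and $Z^k[\widehat{kg}]$ are marginals of $P^g$ and $P^k$, so they are equal. The spans of the $k$-components form a direct sum over $R_k$, and hence also over $\widehat{kg}\supseteq R_k$. Therefore
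\begin{equation}\label{eq:comp}
Y_C[\widehat{kg}]\;=\;Z_C[\widehat{kg}]\qquad\hbox{for all $k$-components $C$ and all $g\in G$.}
\end{equation}
In particular $Y_C$ and $Z_C$ have the same total weight, so both are nonempty. Let $A_k$ be the set of modes outside $G$ that are active on $Y_C$ for some $k$-component $C$.

We claim that $k\in A_k$. Otherwise $x_k$ has a constant value $v_C$ on each $Y_C$. Extend each atom of $Z_C$ by the factor $v_C$ in mode $k$. The resulting family $X'$ has at most $r$ atoms and satisfies $X'[\hat k]=P^k$. By (\ref{eq:comp}), it also satisfies $X'[\hat g]=X[\hat g]$ for all $g\in G$. This contradicts the choice of $X$, and the claim follows.

Define $w_k=\sum_C(|Y_C|-1)$, where the sum is over the $k$-components. Then $1\leq w_k\leq r-1$. Since $|Z^k|\leq|X|$, we have
\begin{equation}\label{eq:Z}
\sum_C(|Z_C|-1)\;\leq\;w_k .
\end{equation}
Let $\alpha_C$ be the number of modes in $R_k$ that are active on $C$. Lemma~\ref{lem:conn}(c), together with $|C|\geq2$, gives $\alpha_C\leq|C|-2$. Hence
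\begin{equation}\label{eq:alpha}
\sum_C\alpha_C\;\leq\;\sum_C(|C|-2)\;\leq\;2w_k .
\end{equation}
Because $k\notin G$, some $k$-component has $Y_C[\hat k]\neq Z_C[\hat k]$. For that component, (\ref{eq:comp}) and Lemmas \ref{lem:hide} and \ref{lem:conn}(b) give the stronger bound $\alpha_C+|G|-1\leq|C|-2$. As $|A_k|-1\leq\sum_C\alpha_C$, we conclude that
\begin{equation}\label{eq:first}
|G|+|A_k|\;\leq\;2w_k+2 .
\end{equation}

\smallskip
\noindent{\em Step 2: Counting the modes.}
Let $w=\max_{k\notin G}w_k$, and choose $k_1$ with $w_{k_1}=w$. Then choose $k_j$ outside $G\cup A_{k_1}\cup\cdots\cup A_{k_{j-1}}$ for as long as this is possible. Since $k_j\in A_{k_j}$, the process stops, and the sets $A_{k_j}$ then cover $[n]\setminus G$.

We maintain a partition of $X$ into {\em classes}, starting from singletons. In {\em round $j$} we go through the $k_j$-components $C$ in any order, and for each one we merge all classes that meet $Y_C$. Let $p_C+1$ be the number of classes that meet $Y_C$ just before this merger. A mode outside $G$ is {\em new at $C$} if it is active on $Y_C$ but on none of the sets $Y_{C'}$ treated earlier, in this round or a previous one. Such a mode is constant on every class just before the merger. In particular, no mode is new at $C$ if $p_C=0$.

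Let $N_C\subseteq R_{k_j}$ be the set of modes other than $k_j$ that are new at $C$. The tensor $x_{N_C}$ takes at most $p_C+1+|Z_C|$ values on $C$. By Lemma~\ref{lem:conn}(c),
\begin{equation}\label{eq:new}
|N_C|\;\leq\;p_C+|Z_C|-1 .
\end{equation}
This also holds if $N_C=\emptyset$.

Let $b_j$ be the number of new modes in round $j$, and let $p_j$ be the sum of the $p_C$ in that round. Then $p_1=w$. Every $p_j$ is positive, because $k_j$ is new in round $j$. Round $j$ lowers the number of classes by $p_j$, so
\begin{equation}\label{eq:total}
n=|G|+\sum_{j\geq1}b_j\qquad\hbox{and}\qquad\sum_{j\geq2}p_j\leq r-1-w .
\end{equation}
Summing (\ref{eq:new}) over a round, using (\ref{eq:Z}), and counting $k_j$ itself, we get
\begin{equation}\label{eq:round}
b_j\;\leq\;p_j+w+1 .
\end{equation}

\smallskip
\noindent{\em Step 3: The case $w\geq2$.}
We shall show that
\begin{equation}\label{eq:sharp}
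b_j\;\leq\;p_j\,(w+1)\qquad\hbox{for all } j\geq2.
\end{equation}
Granting this, (\ref{eq:first}) and (\ref{eq:total}) give
\[
n\;\leq\;2(w+1)+(r-1-w)(w+1)\;=\;(w+1)(r+1-w)\;\leq\;h(r),
\]
because the two factors add up to $r+2$. This contradicts $n>h(r)$.

For $p_j\geq2$, inequality (\ref{eq:sharp}) follows from (\ref{eq:round}). So we need only exclude a round with $p_j=1$ and $b_j=w+2$. Consider such a round and write $k=k_j$. Exactly one $k$-component $C$ merges two classes, say $K$ and $K'$, and all the new modes are new at $C$. Thus $N=N_C$ has $w+1$ elements. The modes in $N\cup\{k\}$ are constant on each class present at the start of the round, and each of them distinguishes $K$ from $K'$. By (\ref{eq:new}) and (\ref{eq:Z}),
\[
w+1\;=\;|N|\;\leq\;|Z_C|\;\leq\;w_k+1\;\leq\;w+1 .
\]
Hence $|Z_C|=|N|$ and $w_k=w$, and every other $k$-component $C'$ has $|Z_{C'}|=1$.

By Lemma \ref{lem:conn}(c), the tensor $x_N$ takes exactly $|N|+2$ values on $C$. There is one value on $Y_C\cap K$, one on $Y_C\cap K'$, and one for each atom of $Z_C$. Put $W=\widehat{kn}\setminus N$. Collecting terms in (\ref{eq:comp}) for $g=n$, we obtain
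\[
\sum_v v\otimes T_v\;=\;0,
\]
where $v$ runs over these values. The tensors $T_v$ are $(Y_C\cap K)[W]$, $(Y_C\cap K')[W]$, and $-\lambda_z z_W$ for $z\in Z_C$. The relation among the values $v$ is unique and has no zero coefficient, so all $T_v$ are nonzero multiples of one tensor. That tensor has rank one, because $z_W$ does. The modes in $N\cup\{k\}$ are constant on $K$, so $(Y_C\cap K)[\hat n]$ has rank one as well. By (\ref{eq:min}) we have $|Y_C\cap K|=1$. The same applies to $K'$, and so $|Y_C|=2$.

Since $w_k\geq2$, some other $k$-component $C'$ has $|Y_{C'}|\geq2$. Suppose that $Y_{C'}$ meets both $K$ and $K'$. It then lies in $K\cup K'$, as there is only one merger in this round. All modes of $N$ are active on $C'$, yet $x_N$ takes at most three values there. This contradicts Lemma \ref{lem:conn}(c). Therefore $Y_{C'}$ lies in one of the classes present at the start of the round, and $k$ is constant on it. By (\ref{eq:comp}) and $|Z_{C'}|=1$, the tensor $Y_{C'}[\hat n]$ has rank one. This contradicts (\ref{eq:min}), and (\ref{eq:sharp}) is proved.

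\smallskip
\noindent{\em Step 4: The case $w=1$.}
Now $r\geq2$. For each $k\notin G$, one of the sets $Y_C$ is a pair and the others are singletons. The set $A_k$ consists of the modes outside $G$ in which the two atoms of that pair differ. There are at most $r-1$ rounds, and $|A_k|\leq4-|G|$ by (\ref{eq:first}). Hence
\[
n\;\leq\;|G|+(r-1)(4-|G|)\;=\;3r-2-(r-2)(|G|-1).
\]
By (\ref{eq:h}) and $n>h(r)$, this forces $n=3r-2$, $r\geq3$ and $G=\{n\}$. Moreover, there are exactly $r-1$ rounds, and the sets $A_{k_j}$ are disjoint triples. The $r-1$ pairs are the edges of a spanning tree on $X$.

Put $k=k_1$, $l=k_2$ and $B=A_k\setminus\{k\}$, so that $|B|=2$. The tensor $x_B$ changes along only one edge of the tree. So it takes just two values $u,u'$ on $X$. Next apply (\ref{eq:alpha}) to the $l$-components. The two modes of $A_l\setminus\{l\}$ already use up the bound $2w_l=2$, so the modes of $B\subseteq R_l$ are constant on every $l$-component. Each of these components contains an atom of $X$. Hence $z_B\in\{u,u'\}$ for all $z\in Z^l$. As $P^k$ and $P^l$ have the same marginal on $B\cup\{n\}$, it follows that
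\begin{equation}\label{eq:span}
Z^k[B\cup\{n\}]\;=\;Z^l[B\cup\{n\}]\;\in\;\spn\{u,u'\}\otimes\R^{d_n}.
\end{equation}

Let $C$ be the $k$-component with $|Y_C|=2$. By Lemma \ref{lem:conn}(c) and (\ref{eq:Z}), we have $Z_C=\{z,z'\}$, and the tensors $u,u',z_B,z'_B$ are distinct. Their only relation involves all four, so $z_B\notin\spn\{u,u'\}$. Each other $k$-component consists of one atom of $X$ and one of $Z^k$, and these agree on $B$ by (\ref{eq:comp}). Let a bar denote reduction modulo $\spn\{u,u'\}$. Then (\ref{eq:span}) says that
\[
\lambda_z\,\overline{z_B}\otimes z_n+\lambda_{z'}\,\overline{z'_B}\otimes z'_n\;=\;0 .
\]
Since $\overline{z_B}\neq0$, the probability vectors $z_n$ and $z'_n$ are proportional, and therefore equal.

So the mode $n$ is constant on $Z_{C'}$ for every $k$-component $C'$, including $C$. Replace the $n$-th factor of each atom of $Y_{C'}$ by this constant value. The new family $X'$ still satisfies $X'[\hat n]=P^n$. By (\ref{eq:comp}) for $g=n$, it also satisfies $X'[\hat k]=Z^k[\hat k]=P^k$. This contradicts the maximality of $|G|=1$, and completes the proof.
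\end{proof}

\section{Rank Two Revisited}

Since $h(2)=4$, only tensors of order $3$ and $4$ remain to be examined.

\begin{proof}[Proof of Corollary \ref{cor:two}]
The conditions are necessary by \cite[Theorem 1.1]{ARSZ}. They are inherited by minors, so by Theorem \ref{thm:main} it suffices to prove that they are sufficient for $n=3$ and $n=4$. The case $n=3$ is contained in \cite[Theorem 1.1]{ARSZ}. Let $P$ have order $4$. We then know that its minors of order $3$ lie in $\cM_2$.

Let $V_k\subseteq\R^{d_k}$ be the column space of the flattening that separates mode $k$ from the rest. If $\dim V_k\leq1$, then $P$ is the product of a probability vector and the marginal $P_{\hat k}$, and we are done. So let all $V_k$ be planes. The coordinate forms, restricted to $V_k$, generate a two-dimensional cone. It is pointed, because each nonzero restriction is positive at $P_{\{k\}}\in V_k$. Two coordinate forms on its extreme rays, and the sum of all coordinates, are therefore pairwise non-proportional on $V_k$. Given two nonzero vectors in the complexification of $V_k$, one of these three forms vanishes at neither. Contracting $P$ with that form gives a minor.

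By Landsberg and Manivel \cite{LM}, flattening rank at most $2$ implies complex border rank at most $2$. So $P$ lies on a tangent line or a secant line of the Segre variety. That is, for suitable bases $x_k,y_k$ of the complexified planes $V_k$, either
\[
P=\sum_{k=1}^4x_1\otimes\cdots\otimes y_k\otimes\cdots\otimes x_4\qquad\hbox{or}\qquad P=x+y,
\]
where $x=x_1\otimes\cdots\otimes x_4$ and $y=y_1\otimes\cdots\otimes y_4$. Choose forms $\varphi_k$ as above with $\varphi_k(x_k)\varphi_k(y_k)\neq0$.

In the first case, contraction with $\varphi_4$ gives a tensor of the same tangential shape and of order $3$. Such a tensor has rank $3$, which is impossible. In the second case, contraction with $\varphi_k$ gives
\[
\varphi_k(x_k)\,x_{\hat k}+\varphi_k(y_k)\,y_{\hat k}.
\]
The two factors in each of the three modes are independent, so this is the only decomposition with two terms \cite{Kru}. Both terms must therefore be real and nonnegative. Using this for $k=1$ and $k=4$, we see that $x=c\,\tilde x_1\otimes\cdots\otimes\tilde x_4$ with nonnegative vectors $\tilde x_i$ and a complex scalar $c$. Both $c\,\varphi_4(\tilde x_4)$ and $\varphi_4(\tilde x_4)$ are positive, so $c>0$. The same argument applies to $y$, and hence $P\in\cM_2$.
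\end{proof}

\section{Towards Explicit Inequalities}

For binary tensors, Theorem \ref{thm:main} reduces the description of $\cM_r$ to the single format $2\times\cdots\times2$ of order $h(r)$. For general formats we must also remove the dependence on the sizes $d_k$. We follow the method of Moitra \cite{Moi} for matrices. Wang and Yuan \cite{WY} developed a version for tensors based on the Farkas lemma.

\begin{lem}\label{lem:core}
A real tensor $P$ lies in $\cM_r$ if and only if there are sets $J_k\subseteq[d_k]$ with $1\leq|J_k|\leq r$, and real $J_k\times r$ matrices $B_k$, such that:
\begin{itemize}
\item[(a)] the subtensor of $P$ on $J_1\times\cdots\times J_n$ equals $\sum_{s=1}^r B_1e_s\otimes\cdots\otimes B_ne_s$;
\item[(b)] for each $k$ and each $j\in[d_k]$ there is a row vector $g\in\R^{J_k}$ with $gB_k\geq0$ and $P^{(k,j)}=\sum_{i\in J_k}g_iP^{(k,i)}$.
\end{itemize}
Here $e_s$ is the $s$-th unit vector and $P^{(k,j)}$ is the $j$-th slice in mode $k$.
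\end{lem}

\begin{proof}
Given a nonnegative decomposition, let $F_k$ be the $d_k\times r$ matrix of its factors in mode $k$. Let $B_k$ consist of at most $r$ rows of $F_k$ that span its row space. Then (a) is clear, and (b) holds because $P^{(k,j)}$ depends linearly on row $j$ of $F_k$.

Conversely, let $H_k$ be the $d_k\times J_k$ matrix whose rows are the vectors $g$ in (b). Applying (b) in one mode after another shows that $P$ is the image of the subtensor in (a) under $H_1\otimes\cdots\otimes H_n$. So $P$ has a decomposition with the nonnegative factor matrices $H_kB_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
The entries of a minor are linear forms in $P$. For the upper bound we may therefore assume $n\leq h(r)$, by Theorem~\ref{thm:main}. Each condition in Lemma \ref{lem:core}(b) asks for the feasibility of a linear system $Mg^T\geq c$ in at most $r$ unknowns. The entries of $M$ and $c$ are linear in $P$ and $B_k$. By the Farkas lemma, the system is infeasible if and only if some $y\geq0$, supported on a minimal dependent set of rows of $M$, satisfies $yM=0$ and $yc>0$. By Cramer's rule, this is decided by the signs of the subdeterminants of $(M\,|\,c)$, which have degree at most $r+1$.

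Thus $\cM_r$ is a finite union, over the choices of the $J_k$, of sets defined by existential formulas. Each formula has at most $h(r)r^2$ quantified variables, namely the entries of the $B_k$, and has degree at most $h(r)$. We now use quantifier elimination \cite[Theorem 1.3.1]{BPR}. It turns a formula with one block of $q$ quantifiers and degree at most $\delta$, where $\delta\geq2$, into a quantifier-free formula of degree $\delta^{O(q)}$. This degree bound is independent of the number of polynomials and of the number of free variables. We obtain $D(r)\leq2^{O(r^4\log r)}$.

\smallskip
For the lower bound we encode the iteration of $f(u)=2-u^{-2}$, in the spirit of Shitov's universality construction \cite{Shi}. Taking the direct sum with a single positive entry raises the nonnegative rank by exactly one. So it suffices to treat $r=4q$ with $q\geq1$.

In the grid $[q+1]^3$ consider the boxes $\beta_i=\{i,i+1\}^3$ for $i=1,\ldots,q$. A cell of $\beta_i$ is {\em low} if exactly one coordinate equals $i+1$, and {\em high} if exactly two do. Let $T(u,v)$ have the entry $u$ at $(1,1,1)$ and the entry $v$ at $(q+1,q+1,q+1)$. Its other entries are $1$ at the low cells, $2$ at the high cells and the remaining diagonal cells, and $0$ elsewhere. Let $P(u,v)$ be the tensor of order $4$ whose slices in the last mode are $T(u,v)$ and the $3q$ unit tensors at the high cells. We claim that, for $(u,v)$ near $(1,1)$,
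\begin{equation}\label{eq:curve}
P(u,v)\in\cM_{4q}\quad\Longleftrightarrow\quad v=2-f^{\circ q}(u).
\end{equation}

Take a nonnegative decomposition with at most $4q$ terms. Each unit slice needs its own term, and that term contributes to $T$ only at the corresponding high cell. At most $q$ terms remain to cover the low cells. Their supports in $T$ are product sets, and the coordinates of any cell in the support of $T$ differ by at most $1$. So no term covers low cells of two different boxes. Hence there is exactly one such term for each box $\beta_i$. Its support in $T$ is $\beta_i$, and it equals $1$ at the three low cells. If $u_i$ is its entry at $(i,i,i)$, then its high entries are $u_i^{-1}$ and its entry at $(i+1,i+1,i+1)$ is $u_i^{-2}$. Comparing diagonal entries gives
\[
u_1=u,\qquad u_{i+1}=f(u_i)\ \hbox{ for } i<q,\qquad v=u_q^{-2}=2-f^{\circ q}(u).
\]
Conversely, if these equations hold and $u$ is near $1$, then all $u_i$ are near $1$. The high entries $u_i^{-1}$ are then below $2$, and the $3q$ unit terms make up the difference. This proves (\ref{eq:curve}).

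Now restrict any Boolean description of $\cM_{4q}$ to the affine plane of tensors $P(u,v)$. Near $(1,1)$ it defines an arc. Some polynomial in the description must vanish at infinitely many points of this arc without vanishing on the whole plane. Otherwise all signs would be constant in a neighborhood of some point of the arc. The arc lies on the graph of a rational function of degree $2^q$, which is an irreducible curve of degree at least $2^q$. Hence that polynomial has degree at least $2^q$.
\end{proof}

The first case in which explicit inequalities are still missing is $r=3$. By Theorem \ref{thm:main}, a description of $\cM_3$ for six binary variables would give one for any number of binary variables.

\end{document}
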